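\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Q}{\mathbb{Q}}
\begin{document}

\title[Witt vector Schubert varieties]{Singularities of Witt vector
Schubert varieties depend on the ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14M15; Secondary: 14B05, 14G17, 14E30}

\keywords{Affine Grassmannian, Witt vectors, Schubert variety, smooth
equivalence, small resolution}

\begin{abstract}
By the work of Zhu and of Bhatt and Scholze (2017), the lattices over a
complete discrete valuation ring of mixed characteristic form perfect
projective Schubert varieties. These have the same local intersection
cohomology as their counterparts over a power series ring. We show that,
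nevertheless, their singularities are in general not smoothly equivalent to
the equal characteristic ones. Over the Witt vectors this happens for
$\GL_7$, in every residue characteristic. More generally, the singularities
of the Schubert varieties determine the absolute ramification index of the
ring. The proof recovers from the singularity, through its small
resolutions, an obstruction to lifting flags modulo a power of the
uniformizer.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $O$
be a complete discrete valuation ring with residue field $k$ and uniformizer
$\pi$. The valuation $e$ of $p$ is the {\it absolute ramification index} of
$O$. Thus $e=1$ for the Witt vectors $W(k)$ and $e=\infty$ for $k[[t]]$. Put
$\Lambda_0=O^r$, with basis $e_1,\dots ,e_r$, and for $\mu\in\mathbb Z^r$ put
$\Lambda(\mu)=\bigoplus\pi^{\mu_i}Oe_i$. For a non-increasing $\lambda$, let
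$\Gr_\lambda(O)$ be the $\GL_r(O)$-orbit of $\Lambda(\lambda)$ in the affine
Grassmannian of lattices. Its closure is the {\it Schubert variety}
$\Gr_{\leq\lambda}(O)$. For $e<\infty$ these spaces were constructed by Zhu
\cite{zhu}, and Bhatt and Scholze \cite{bs} proved that they are perfections
of projective varieties over $k$. For $e=\infty$ we take the perfections of
the classical Schubert varieties.

Many features of $\Gr_{\leq\lambda}(O)$ do not depend on $O$. The orbits,
their dimensions and the local intersection cohomology are the same as in
equal characteristic \cite{zhu}, and Bando \cite{ban} has identified even the
derived Satake categories. In the first singular case, $r=2$ and
$\lambda=(2,0)$, one finds the perfection of the quadric cone, exactly as
over $k[[t]]$ (see \cite{zhu}, Appendix B). This raises the question whether
the singularities themselves are independent of $O$.

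To make the question precise, call a morphism $Y\to X$ of perfect $k$-schemes
{\it perfectly smooth} if, locally on $Y$, it factors through an \'etale
morphism to $X\times\mathbb A^s_{\rm perf}$. Two perfect varieties with
marked $k$-points are {\it smoothly equivalent} if there is a third one with
perfectly smooth pointed morphisms to both. For instance, this is the case
when the henselian local rings are isomorphic over $k$. In this note we
answer the question in the negative, for every ring of mixed characteristic.
We write $\omega_d=(1,\dots ,1,0,\dots ,0)$, with $d$ entries equal to $1$.

\vskip3mm
{\bf 1. Theorem.}\quad
{\it Let $O$ and $O'$ be complete discrete valuation rings with residue field
$k$ and absolute ramification indices $e<e'\leq\infty$. Let $r\geq 2e+5$ and
\[
\Delta=\{2,\dots ,e+2\}\cup\{r-e-2,\dots ,r-2\},\qquad
\lambda=\sum_{d\in\Delta}\omega_d .
\]
Over either ring, let $o$ denote the lattice $\pi^{e+1}\Lambda_0$. Then
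$(\Gr_{\leq\lambda}(O),o)$ and $(\Gr_{\leq\lambda}(O'),o)$ are not smoothly
equivalent.}
\vskip3mm

For $O=W(k)$ and $O'=k[[t]]$ the first example is, after a homothety, the
singularity at the standard lattice of the Schubert variety of $\GL_7$ with
$\lambda=(2,2,1,0,-1,-2,-2)$. We do not claim that the bound on $r$ is
optimal. A global consequence is recorded in Corollary 7.

The proof has two parts. We first show that, for a suitable $\nu$, the orbit
$\Gr_\nu(O)$ has no section over its flag variety, while $\Gr_\nu(O')$ has
one. This is a variant of the fact that the Frobenius morphism of most flag
varieties does not lift modulo $p^2$ (Paranjape and Srinivas \cite{ps}, Buch,
Thomsen, Lauritzen and Mehta \cite{btlm}, Achinger, Witaszek and Zdanowicz
\cite{awz}). The description of such liftings as sections of a jet space is
due to Buium \cite{bui}. We then show that the fibration of $\Gr_\nu$ over
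the flag variety can be read off from the small resolutions of the
singularity. That these resolutions correspond to the chambers of a
hyperplane arrangement is familiar from Namikawa's study of nilpotent orbits
\cite{nam}.

All varieties below are perfect. Morphisms and line bundles descend to models
of finite type, so the usual results on ampleness and numerical equivalence
(denoted by $\equiv$) apply. We write line bundles additively and allow
rational coefficients. We denote by $[x]$ the Teichm\"uller representative of
$x\in k$. By means of it, the diagonal torus $T=(k^\times)^r$ acts on
lattices.

Let $\sigma=(\sigma_1,\dots ,\sigma_m)$ be a sequence of {\it distinct}
integers between $1$ and $r-1$, and put $\mu=\sum\omega_{\sigma_j}$. The
{\it convolution variety} $X_\sigma$ parametrizes the chains of lattices
\[
\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_m,\qquad
\pi\Lambda_{j-1}\subset\Lambda_j,\quad
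\dim_k\Lambda_{j-1}/\Lambda_j=\sigma_j .
\]
For $d=\sigma_j$ we put $L_d=\det(\Lambda_{j-1}/\Lambda_j)$, and we put
$N_j=L_{\sigma_1}+\dots +L_{\sigma_j}$. We shall use the following facts.
They are classical for $e=\infty$. For $e<\infty$, (a) and (b) are in
\cite{zhu}, \S\S 1--2, and (c) is the main theorem of \cite{bs}.\\
\hspace*{3mm} (a) $X_\sigma$ is an iterated bundle of perfect Grassmannians.
The last lattice defines a surjection $X_\sigma\to\Gr_{\leq\mu}$, which is an
isomorphism over $\Gr_\mu$.\\
\hspace*{3mm} (b) One has $\dim\Gr_\eta=\sum_{i<j}(\eta_i-\eta_j)$, and the
fibres of $X_\sigma$ over $\Gr_\eta$ have dimension at most
$\frac12(\dim\Gr_\mu-\dim\Gr_\eta)$.\\
\hspace*{3mm} (c) $N_j$ is the pull-back of an ample line bundle under the
morphism given by $\Lambda_j$.

\vskip3mm
{\bf 2. Lemma.}\quad
(i) {\it The complement of $\Gr_\mu$ in $X_\sigma$ has codimension $\geq 2$,
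and $L_d\,\vert\,\Gr_\mu$ does not change when $\sigma$ is reordered.}\\
\hspace*{3mm} (ii) {\it For $1\leq j<m$, the locus where the morphism
forgetting $\Lambda_j$ is not quasi-finite is irreducible, of codimension
$|\sigma_j-\sigma_{j+1}|+1$ in $X_\sigma$.}\\
\hspace*{3mm} (iii) {\it If $\sigma$ is decreasing, then $\Gr_\mu$ is exactly
the locus where $X_\sigma\to\Gr_{\leq\mu}$ is quasi-finite.}
\vskip3mm

\begin{proof}
(i) By (b), the codimension of the preimage of $\Gr_\eta$ is at least the
height of $\mu-\eta$. If this height were $1$, then $\eta$ would be $\mu$
minus a simple root, and this is non-increasing only if
$\mu_i-\mu_{i+1}\geq 2$ for some $i$. That is impossible, the $\sigma_j$
being distinct. A homogeneous line bundle on $\Gr_\mu$ is determined by the
character by which $T$ acts on its fibre at $\Lambda(\mu)$. For $L_d$ this
character is $t_1\cdots t_d$, whatever the order.

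(ii) Consider the linear map
$\pi:\Lambda_{j-1}/\Lambda_j\to\Lambda_j/\Lambda_{j+1}$ and the inclusions
\[
\pi\Lambda_{j-1}+\Lambda_{j+1}\ \subseteq\ \Lambda_j\ \subseteq\
\Lambda_{j-1}\cap\pi^{-1}\Lambda_{j+1}.
\]
If the map has maximal rank, one of the inclusions is an equality, so
$\Lambda_j$ is determined by its neighbours. Otherwise both inclusions are
strict and $\Lambda_j$ moves in a Grassmannian of positive dimension. In the
Grassmannian of all possible $\Lambda_{j+1}$, the drop of rank defines a
Schubert variety of codimension $|\sigma_j-\sigma_{j+1}|+1$.

(iii) At a point of quasi-finiteness all the maps considered in (ii) have
maximal rank, hence are surjective. It follows that
$\Lambda_j=\pi^j\Lambda_0+\Lambda_m$ for all $j$. The module
$M=\Lambda_0/\Lambda_m$ then satisfies
$\dim_k\pi^{j-1}M/\pi^jM=\sigma_j$, which means that
$\Lambda_m\in\Gr_\mu$.
\end{proof}
\vskip3mm

From now on we keep the notation of Theorem 1, and we put
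\[
h=e+1,\qquad (d_1,\dots ,d_h)=(e+2,e+1,\dots ,2),\qquad
\nu=\omega_{d_1}+\dots +\omega_{d_h}.
\]
The entries of $\nu$ take all the values $0,\dots ,h$. A lattice
$\Lambda\in\Gr_\nu$ defines a flag $F_0\subset\dots\subset F_h=V$ in $V=k^r$,
where $F_a$ is the image of $\pi^{-a}\Lambda\cap\Lambda_0$. This gives a
morphism $\Gr_\nu\to\Fl$ onto the variety of flags with codimensions
$d_1,\dots ,d_h$. What matters below is that $\dim F_0\geq 2$ and
$\dim V/F_{h-1}\geq 2$. For $1\leq l\leq h-1$, let $\mathcal V_l$ be the
vector bundle on $\Fl$ with fibres
\[
\mathrm{End}(V)\,/\,\{x\,:\,xF_a\subseteq F_{a+l}\ \text{for}\
0\leq a\leq h-l\}.
\]
Passing to the perfection may enlarge the space of sections of a vector
bundle. The next lemma shows that this causes no trouble here.

\vskip3mm
{\bf 3. Lemma.}\quad
{\it The map $\mathrm{End}(V)\to\mathrm H^0(\Fl,\mathcal V_l)$ is
surjective.}
\vskip3mm

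\begin{proof}
Put $B_a=F_a/F_{a-1}$, with $F_{-1}=0$. The bundle $\mathcal V_l$ maps onto
$\Hom(B_0,B_h)$, and the kernel is filtered by the other bundles
$\Hom(B_a,B_b)$ with $b-a>l$. These have no sections. Indeed, if $b<h$, then
on the Grassmannians in which only $F_b$ varies, $\Hom(B_a,B_b)$ is a sum of
copies of the tautological subbundle. If $a>0$, one argues dually with
$F_{a-1}$. So it suffices to show that every section $s$ of
$\Hom(F_0,V/F_{h-1})$ comes from an endomorphism of $V$.

For $v\in V$ and $\xi\in V^\ast$ with $\xi(v)=0$, put
$\beta(v,\xi)=\xi(s(F)v)$, where $F$ is any flag with $v\in F_0$ and
$\xi(F_{h-1})=0$. Such flags form a connected projective variety, so the
value does not depend on $F$. Since $F_0$ and $V/F_{h-1}$ have dimension
$\geq 2$, the function $\beta(-,\xi)$ is linear on $\ker\xi$, and
$\beta(v,-)$ is linear on $v^\perp$.

Let $\varepsilon_1,\dots ,\varepsilon_r$ be the dual basis. Subtracting from
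$s$ an endomorphism, we may assume that $\beta(e_i,\varepsilon_j)=0$ for
$i\neq j$. Then $\beta(e_i,\xi)=0$ whenever $\xi(e_i)=0$. Put
$c_{ij}(x)=\beta(xe_i+e_j,\varepsilon_i-x\varepsilon_j)$. For distinct
$i,j,n$, apply $\beta(xye_i+ye_j+e_n,-)$ to the relation
$\varepsilon_i-xy\varepsilon_n=(\varepsilon_i-x\varepsilon_j)
+x(\varepsilon_j-y\varepsilon_n)$. One gets
\[
c_{in}(xy)=y\,c_{ij}(x)+x\,c_{jn}(y).
\]
Hence the functions $\gamma_{ij}(x)=c_{ij}(x)/x$ on $k^\times$ satisfy
$\gamma_{in}(xy)=\gamma_{ij}(x)+\gamma_{jn}(y)$. It follows that
$\gamma_{ij}-\gamma_{ij}(1)$ is a homomorphism $k^\times\to k$, and it
vanishes because $k^\times$ is $p$-divisible. The $\gamma_{ij}$ are therefore
constants of the form $\gamma_i-\gamma_j$. Subtracting from $s$ the diagonal
matrix with entries $\gamma_i$, we obtain $c_{ij}=0$ for all $i\neq j$.

Now let $v$ be a vector with $v_j=1$. Then $v^\perp$ is spanned by the forms
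$\varepsilon_i-v_i\varepsilon_j$, and
$\beta(v,\varepsilon_i-v_i\varepsilon_j)=c_{ij}(v_i)=0$. Thus $\beta=0$ and
$s=0$.
\end{proof}
\vskip3mm

We can now separate the two rings, by lifting a section one power of $\pi$
at a time:

\vskip3mm
{\bf 4. Lemma.}\quad
{\it The morphism $\Gr_\nu(O')\to\Fl$ has a section, and the morphism
$\Gr_\nu(O)\to\Fl$ has none.}
\vskip3mm

\begin{proof}
The group $\GL_r(O')$ acts on $\Gr_\nu(O')$ through $\GL_r(O'/\pi^h)$. As
$e'\geq h$, the ring $O'/\pi^h$ is a $k$-algebra, and the $\GL_r(k)$-orbit of
$\Lambda(\nu)$ is a section.

Over $O$, let $H\subset\GL_r(O)$ be the stabilizer of $\Lambda(\nu)$, let
$K_l$ be the kernel of reduction modulo $\pi^l$, and put
$U_l=\GL_r(O)/HK_l$. Then $U_1=\Fl$ and $U_h=\Gr_\nu(O)$. Since $H$ is
defined by the conditions $g_{ij}\in\pi^{\nu_i-\nu_j}O$, the action of
$K_l/K_{l+1}\simeq\mathrm{End}(V)$ makes $U_{l+1}\to U_l$ a torsor under the
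pull-back of $\mathcal V_l$. The ring $O/\pi^e$ is a $k$-algebra, so there
is, as before, a $T$-equivariant section $s_0:\Fl\to U_e$.

Suppose that $U_{e+1}\to\Fl$ has a section $s$. If $s$ and $s_0$ agree in
$U_l$, where $l<e$, then in $U_{l+1}$ they differ by a section of
$\mathcal V_l$. By Lemma 3, they agree in $U_{l+1}$ after translating $s$ by
an element of $K_l$. Consequently, $s_0$ lifts to $U_{e+1}$.

The lifts of $s_0$ form an affine space under
$E=\mathrm H^0(\Fl,\mathcal V_e)$, on which $T$ acts, and $E$ is a finite sum
of weight spaces. A general element of $T$ has a unique fixed point in the
quotient of this affine space by $E^T$, and that point is then fixed by all
of $T$. On its preimage $T$ acts through a homomorphism $T\to E^T$, which is
zero because $T$ is $p$-divisible. We may thus assume that $s$ is a
$T$-equivariant lift of $s_0$.

Choose basis vectors $f_1,f_2$ among the $e_i$ with $\nu_i=h$, and $f_3,f_4$
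among those with $\nu_i=0$. To a plane $S$ in the span $k^4$ of
$f_1,\dots ,f_4$ associate the flag $F^S$ whose member $F_a$, $a<h$, is
spanned by $S$ and by the remaining $e_i$ with $\nu_i\leq a$. This flag is
fixed by the subtorus acting trivially on $k^4$, hence so is the lattice
$s(F^S)$. This lattice is therefore the direct sum of the remaining
$\pi^{\nu_i}Oe_i$ and of a lattice of type $(h,h,0,0)$ in $O^4$. The latter
is the preimage of a free direct summand $\widetilde S\subset(O/\pi^{e+1})^4$
of rank $2$. Since $s$ lifts $s_0$, the reduction of $\widetilde S$ modulo
$\pi^e$ is $S\otimes_kO/\pi^e$.

In any of the six standard charts of the Grassmannian, $S$ is the graph of a
$2\times 2$ matrix $(a_{ij})$, and $\widetilde S$ is the graph of
$([a_{ij}]+\pi^e[b_{ij}])$. Here $b_{ij}$ is a polynomial in the $p$-power
roots of the four coordinates, and it has the same $T$-weight as $a_{ij}$.
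The only monomial of that weight is $a_{ij}$ itself. Hence the entries of the
lifted matrix are of the form $[a_{ij}]u_{ij}$, with units $u_{ij}$ that do
not depend on $S$.

For $x,y\in k$, consider
\[
S=\langle f_3+f_1+xf_2,\ f_4+f_1+yf_2\rangle
 =\langle f_1+f_3+xf_2,\ f_4-f_3+(y-x)f_2\rangle .
\]
It is a graph over $\langle f_3,f_4\rangle$ and also over
$\langle f_1,f_4\rangle$. Take the element of $\widetilde S$ in which $f_4$
has coefficient $1$ and $f_1$ has coefficient $0$, and compute its
coefficient of $f_2$ in the two charts. This gives
\[
[y]u-[x]u'=[y-x]u''\quad\text{in } O/\pi^{e+1},
\]
with units $u,u',u''$ independent of $x$ and $y$. Taking $(x,y)=(1,1)$ and
$(0,1)$, we find that $u=u'=u''$. So the Teichm\"uller map is additive modulo
$\pi^{e+1}$, whence $p\in\pi^{e+1}O$. This contradicts the definition of $e$.
\end{proof}
\vskip3mm

We turn to the singularity. Put $m=2h$ and
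$\mathsf N=\Q^\Delta/\Q\cdot(1,\dots ,1)$. An ordering $\sigma$ of $\Delta$
defines a resolution $X_\sigma\to\Gr_{\leq\lambda}$, with fibre
$\Phi_\sigma$ over $o$, and a chamber
\[
C_\sigma=\{a\in\mathsf N\,:\,a_{\sigma_1}>\dots >a_{\sigma_m}\}.
\]
For $a\in\mathsf N$, the class $L(a)=\sum a_dL_d$ is well defined over a
neighbourhood of $o$, because $N_m$ comes from $\Gr_{\leq\lambda}$. The
following lemma holds over both rings.

\vskip3mm
{\bf 5. Lemma.}\quad
{\it The fibre $\Phi_\sigma$ is connected and contains, for each
$1\leq j<m$, a line along which only $\Lambda_j$ varies. Every line bundle on
$\Phi_\sigma$ is numerically equivalent to $L(a)$ for a unique
$a\in\mathsf N$, and it is ample if and only if $a\in C_\sigma$.}
\vskip3mm

\begin{proof}
Let $(\Lambda^c)_{c\in\mathbb Z}$ be the standard decreasing chain of
lattices, with $\Lambda^0=\Lambda_0$ and $\Lambda^{c+r}=\pi\Lambda^c$, and
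let $I\subset\GL_r(O)$ be its stabilizer, the Iwahori subgroup. It acts on
$\Phi_\sigma$ through a connected solvable perfect group. By (c) there is an
equivariant ample line bundle on $\Phi_\sigma$. Embedding $\Phi_\sigma$ by a
finite-dimensional $I$-stable space of sections of a power of this bundle, we
get a model of finite type on which the image of $I$ acts as a connected
solvable linear algebraic group. Under such an action, every curve is
rationally equivalent to a combination of stable curves (\cite{fmss},
Theorem 1).

By the Bruhat decomposition, among the lattices of colength $c$ the only
$I$-fixed point is $\Lambda^c$, and the only irreducible closed $I$-stable
curve is the line
$P_c=\{\Lambda^{c-1}\supset\Lambda\supset\Lambda^{c+1}\}$. Thus $\Phi_\sigma$
has a single fixed point, and it is connected by Borel's fixed point theorem.
Moreover, its stable curves lie in $P_{c_1}\times\dots\times P_{c_{m-1}}$,
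where $c_j=\sigma_1+\dots +\sigma_j$. Since $2\leq\sigma_j\leq r-2$ for all
$j$, this whole product is contained in $\Phi_\sigma$. Its coordinate lines
$\ell_1,\dots ,\ell_{m-1}$ therefore span the curves of $\Phi_\sigma$ up to
numerical equivalence.

Now $N_i\cdot\ell_j$ is positive for $i=j$ and zero otherwise, and on
$\Phi_\sigma$ one has
\[
L(a)=\sum_{j<m}(a_{\sigma_j}-a_{\sigma_{j+1}})N_j .
\]
This gives the existence and uniqueness of $a$, and shows that $a\in C_\sigma$
if $L(a)$ is ample. The converse follows from (c).
\end{proof}
\vskip3mm

Objects defined over $O'$ will now carry a prime. The next lemma says that a
smooth equivalence cannot avoid identifying the convolution fibres.

\vskip3mm
{\bf 6. Lemma.}\quad
{\it Assume that the two singularities in Theorem} 1 {\it are smoothly
equivalent. Then there are $c\in\Q^\times$ and a map $\tau:\Delta\to\Delta$,
equal to the identity or to $d\mapsto r-d$, with the following property. For
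every ordering $\sigma$ of $\Delta$ there is an isomorphism
$\Phi_\sigma\simeq\Phi'_{\sigma'}$ under which $L_d\equiv cL'_{\tau(d)}$ for
all $d$. Here $\sigma'$ is $(\tau(\sigma_1),\dots ,\tau(\sigma_m))$ if $c>0$,
and the reverse of this sequence if $c<0$.}
\vskip3mm

\begin{proof}
Take a pointed variety with perfectly smooth morphisms to both Schubert
varieties, and let $Y$ be the spectrum of its local ring at the marked point.
Let $Y_\sigma$ and $Y'_\sigma$ be the pull-backs to $Y$ of $X_\sigma$ and
$X'_\sigma$. Locally they are perfections of regular schemes. Their closed
fibres $\Phi_\sigma$ and $\Phi'_\sigma$ are connected, so they are
irreducible, and so is $Y$. They are perfections of normal schemes which are
projective and birational over a noetherian model of $Y$. Since $Y$ is local,
ampleness and numerical triviality over $Y$ can be tested on the closed
fibre.

Let $Y^\circ\subset Y$ be the intersection of the preimages of the two open
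orbits. By Lemma 2(i), it is an open subset of each $Y_\sigma$ and of each
$Y'_\sigma$, with complement of codimension $\geq 2$. All these schemes thus
have the same line bundles, with the same sections. Put
$\mathsf P=\Pic(Y^\circ)\otimes\Q$.

We claim that if $D\in\mathsf P$ is numerically trivial on one $Y'_\sigma$,
then it is so on any other $Y'_\rho$. Let $f$ and $g$ be the projections to
$Y'_\sigma$ and $Y'_\rho$ of the normalized graph of the birational map
between them. The divisor $f^\ast D-g^\ast D$ is $g$-exceptional and has
degree zero on the curves contracted by $g$. By the negativity lemma
(\cite{km}, Lemma 3.39) such a divisor is zero, which proves the claim. In
view of Lemma 5 and Lemma 2(i), there is then a single linear map
$\kappa:\mathsf P\to\mathsf N$ such that $D\equiv L'(\kappa(D))$ on every
$Y'_\rho$. Define $\theta:\mathsf N\to\mathsf N$ by $\theta(a)=\kappa(L(a))$.

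Let $D$ be ample on $Y_\sigma$. Adding to it a small general class $L'(b)$,
we may assume that $\kappa(D)$ lies in a chamber $C_{\sigma'}$. By Lemma 5,
$D$ is ample on $Y'_{\sigma'}$ too. After replacing $D$ by a multiple, we get
\[
Y_\sigma\ \simeq\ \mathrm{Proj}\,\bigoplus_{n\geq 0}\mathrm H^0(Y^\circ,nD)\
\simeq\ Y'_{\sigma'} .
\]
In particular $\Phi_\sigma\simeq\Phi'_{\sigma'}$, and
$L(a)\equiv L'(\theta(a))$. By Lemma 5 again, $\theta$ is injective and
$\theta(C_\sigma)=C_{\sigma'}$. So $\theta$ is an automorphism of $\mathsf N$
which permutes the chambers, hence also the hyperplanes $a_d=a_{d'}$.

A line which is an intersection of such hyperplanes is spanned by the
indicator vector of a subset of $\Delta$. If the subset has $s$ elements, the
line lies on $\binom s2+\binom{m-s}2$ hyperplanes, and this number is maximal
exactly for $s=1$ and $s=m-1$. It follows that $\theta$ permutes the lines
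spanned by the standard vectors $\delta_d$, $d\in\Delta$. The only relation
among these is $\sum\delta_d=0$. Hence $\theta(\delta_d)=c\,\delta_{\tau(d)}$
for a scalar $c$ and a permutation $\tau$, and $\sigma'$ is as stated.

It remains to determine $\tau$. Given $d\neq d'$, choose $\sigma$ with
$(\sigma_j,\sigma_{j+1})=(d,d')$, and let $a$ be a point in the relative
interior of the wall $a_d=a_{d'}$ of $C_\sigma$. By (c), the curves in the
fibres of $Y_\sigma\to Y$ on which $L(a)$ has degree zero sweep out the
preimage of the locus in Lemma 2(ii). That locus meets $\Phi_\sigma$, by
Lemma 5, so its preimage has codimension $|d-d'|+1$. The same computation for
$L'(\theta(a))$ on $Y'_{\sigma'}$ gives $|\tau(d)-\tau(d')|+1$. Thus $\tau$
is an isometry of the set $\Delta\subset\mathbb Z$, that is, the identity or
the reflection $d\mapsto r-d$.
\end{proof}
\vskip3mm

\begin{proof}[Proof of Theorem 1]
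Suppose that the singularities are smoothly equivalent, and apply Lemma 6 to
\[
\sigma=(d_1,\dots ,d_h,r-d_h,\dots ,r-d_1).
\]
Then $\sigma'=(d'_1,\dots ,d'_h,r-d'_h,\dots ,r-d'_1)$, where either
$d'_i=d_i$ for all $i$, or $d'_i=r-d_i$ for all $i$. Let
$Z\subset\Phi_\sigma$ and $Z'\subset\Phi'_{\sigma'}$ be defined by the
conditions
\[
\Lambda_{m-j}=\pi^{h-j}\Lambda_j,\qquad 0\leq j\leq h.
\]
One has $Z\simeq X_{(d_1,\dots ,d_h)}$ and
$Z'\simeq X'_{(d'_1,\dots ,d'_h)}$. Both are irreducible, of dimension
$\sum d_i(r-d_i)=\frac12\dim\Gr_\lambda$. On $Z$, the class
$L_{d_i}+L_{r-d_i}$ is the determinant of $\Lambda_{i-1}/\pi\Lambda_{i-1}$,
and also that of $\Lambda_i/\pi\Lambda_i$. By induction on $i$ it is trivial.
The same holds on $Z'$.

We show first that the isomorphism $\Phi_\sigma\simeq\Phi'_{\sigma'}$ carries
$Z$ onto $Z'$. By (b), the image $Z''$ of $Z$ is an irreducible component of
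$\Phi'_{\sigma'}$, so it is stable under $\GL_r(O')$. By Lemma 6, the classes
$L'_{d_i}+L'_{r-d_i}$ are numerically trivial on $Z''$. Hence
$N'_j\equiv N'_{m-j}$ on $Z''$. Let $R_j$ be the image of $Z''$ under
$(\Lambda_j,\Lambda_{m-j})$. It follows from (c) that both projections of
$R_j$ have finite fibres.

Every $\GL_r(O')$-orbit in $R_j$ contains a point $(\Lambda(\mu),\Lambda)$.
The stabilizer $H_\mu$ of $\Lambda(\mu)$ is connected, so it fixes $\Lambda$.
As it contains $T$, we have $\Lambda=\Lambda(\eta)$ for some
$\eta\in\mathbb Z^r$, and $H_\mu\subseteq H_\eta$. By symmetry,
$H_\mu=H_\eta$. Looking at elementary matrices, we see that
$\mu_a-\mu_b=\eta_a-\eta_b$ for all $a$ and $b$. So $\Lambda_j$ and
$\Lambda_{m-j}$ are homothetic at every point of $Z''$. Comparing colengths
we get $Z''\subseteq Z'$, and equality holds because the dimensions agree.

We identify $Z$ with $Z'$ from now on. Lemma 6 and the relations
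$L'_{d}+L'_{r-d}=0$ give $L_{d_i}\equiv c'L'_{d'_i}$ on $Z$, for a constant
$c'=\pm c$ independent of $i$. This constant is positive, since $L_{d_1}$ and
$L'_{d'_1}$ are both nef and non-zero. As $Z$ is an iterated Grassmann
bundle, the relations $L_{d_i}=c'L'_{d'_i}$ hold in $\Pic(Z)\otimes\Q$.

Consider the open subsets $U=\Gr_\nu(O)$ and $U'=\Gr_{\nu'}(O')$ of $Z$,
where $\nu'=\sum\omega_{d'_i}$. By Lemma 2(iii) and (c), $Z\setminus U$ is
the union of the curves on which $N_h$ has degree zero. Since $N_h=c'N'_h$,
no such curve meets $U'$. Therefore $U'\subseteq U$. By Lemma 4 (and duality
of lattices, if $d'_i=r-d_i$), the morphism from $U'$ to its flag variety
$\Fl'$ has a section. Let $\psi$ be the composite
\[
\Fl'\longrightarrow U'\subseteq U\longrightarrow\Fl .
\]

We claim that $\psi$ is injective. Two distinct flags $x,y\in\Fl'$ have
distinct members of codimension $d'_i$, for some $i$. On $U'$, the bundle
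$L'_{d'_i}$ is the pull-back of the Pl\"ucker bundle of the corresponding
Grassmannian. So a positive multiple of it, which we may take to be $nL_{d_i}$
with $n$ an integer, has a section on $U'$ vanishing at $x$ but not at $y$.
By Lemma 2(i) this section extends to $U$, and then to the convolution
variety over $O$ of any reordering of $(d_1,\dots ,d_h)$ which begins with
$d_i$. That variety is an iterated Grassmann bundle over the Grassmannian of
subspaces of codimension $d_i$ in $V$, and $L_{d_i}$ comes from this
Grassmannian. The section is therefore pulled back from $\Fl$, whence
$\psi(x)\neq\psi(y)$.

The varieties $\Fl'$ and $\Fl$ are irreducible and projective, of the same
dimension. So $\psi$ is a universal homeomorphism, and hence an isomorphism,
both being perfect. Composing $\psi^{-1}$ with $\Fl'\to U$ gives a section of
$\Gr_\nu(O)\to\Fl$, contrary to Lemma 4.
\end{proof}
\vskip3mm

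The argument of Lemma 6 also shows that the point $o$ is intrinsic, and this
yields a global statement:

\vskip3mm
{\bf 7. Corollary.}\quad
{\it Under the hypotheses of Theorem} 1{\it , the perfect $k$-schemes
$\Gr_{\leq\lambda}(O)$ and $\Gr_{\leq\lambda}(O')$ are not isomorphic.}
\vskip3mm

\begin{proof}
Suppose that they are identified with one variety $X$. By Lemma 2(i), all the
$X_\sigma$ and $X'_\sigma$ have the same rational Picard group, and by (a) it
is spanned by the $L'_d$. Fix $\sigma$ and choose an ample class
$\sum a_dL'_d$ on $X_\sigma$ with distinct coefficients $a_d$. By (c), it is
ample over $X$ on some $X'_{\sigma'}$. Taking the relative Proj, we get
$X_\sigma\simeq X'_{\sigma'}$ over $X$. With $\sigma$ as in the proof of
Theorem 1, the fibre of $X_\sigma$ over $o$ has dimension $\frac12\dim X$. By
(b), a fibre of $X'_{\sigma'}$ can have this dimension only over $o$. The
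isomorphism thus preserves $o$, which contradicts Theorem 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{awz} P. Achinger, J. Witaszek and M. Zdanowicz, {\it Global
Frobenius liftability I}, J. Eur. Math. Soc. {\bf 23} (2021), 2601--2648.

\bibitem{ban} K. Bando, {\it Derived Satake category and affine Hecke
category in mixed characteristics}, preprint, 2023.

\bibitem{bs} B. Bhatt and P. Scholze, {\it Projectivity of the Witt vector
affine Grassmannian}, Invent. Math. {\bf 209} (2017), 329--423.

\bibitem{btlm} A. Buch, J. F. Thomsen, N. Lauritzen and V. Mehta, {\it The
Frobenius morphism on a toric variety}, Tohoku Math. J. {\bf 49} (1997),
355--366.

\bibitem{bui} A. Buium, {\it Differential characters of abelian varieties
over $p$-adic fields}, Invent. Math. {\bf 122} (1995), 309--340.

\bibitem{fmss} W. Fulton, R. MacPherson, F. Sottile and B. Sturmfels, {\it
Intersection theory on spherical varieties}, J. Algebraic Geom. {\bf 4}
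(1995), 181--193.

\bibitem{km} J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic
varieties}, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{nam} Y. Namikawa, {\it Birational geometry of symplectic resolutions
of nilpotent orbits}, in: Moduli spaces and arithmetic geometry, Adv. Stud.
Pure Math. {\bf 45} (2006), 75--116.

\bibitem{ps} K. H. Paranjape and V. Srinivas, {\it Self maps of homogeneous
spaces}, Invent. Math. {\bf 98} (1989), 425--444.

\bibitem{zhu} X. Zhu, {\it Affine Grassmannians and the geometric Satake in
mixed characteristic}, Ann. of Math. (2) {\bf 185} (2017), 403--492.

\end{thebibliography}

\end{document}
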